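\documentclass[a4paper, 11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{bthm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\def\P{\mathbb{P}}
\def\E{\mathcal E}
\def\O{\mathcal O}

\begin{document}

\title[Low rank Ulrich bundles on Veronese varieties]{A short proof of the non-existence of low rank Ulrich bundles on Veronese varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Mathematics Subject Classification}: Primary 14F06. Secondary 14J60, 14M10, 14C40.}

\begin{abstract}
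We give a short proof of the theorem of Lopez and Raychaudhury that an Ulrich bundle on a Veronese variety of dimension $n \ge 4$ has rank at least $4$, and of its extension to Veronese embeddings of complete intersections. The coefficient of degree four in the logarithm of the Chern character is positive for an Ulrich bundle, and it cannot be positive in rank at most $3$. An appendix, not needed for this proof, raises the bound to $2\lfloor n/2 \rfloor$.
\end{abstract}

\maketitle

\section{Introduction}

A vector bundle $\E$ on a smooth irreducible variety $X \subset \P^N$ is called Ulrich if the twists $\E(-1), \ldots, \E(-\dim X)$ have no cohomology. Eisenbud and Schreyer \cite{es} asked whether such bundles always exist and how small their rank can be. Anghel \cite{a} has recently given counterexamples to existence. The second question remains open for most of the varieties on which Ulrich bundles are known to exist.

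Veronese varieties are a case in point. For $a \ge 2$, the pair $(\P^n,\O_{\P^n}(a))$ has Ulrich bundles of ranks $a^{\binom{n}{2}}$ \cite[Cor.~5.7]{es} and $n!$ \cite[\S 3]{b}. In rank $r$ the Hilbert polynomial must be $\frac{r}{n!}(\ell+a) \cdots (\ell+na)$ \cite[Thm.~5.1]{es}, and it must take integer values. For $r \ge 2$ there is no further obstruction when $n=2$ \cite{cg, cmr} or $n=3$ \cite{fp}. Lopez and Raychaudhury found that this changes in dimension $4$.

\begin{bthm}[{\cite[Thm.~1]{lr2}}]
\label{Veronese}
If $n \ge 4$ and $a \ge 2$, every Ulrich bundle for $(\P^n,\O_{\P^n}(a))$ has rank at least $4$.
\end{bthm}

They deduce it from the following statement.

\begin{bthm}[{\cite[Thm.~2]{lr2}}]
\label{ci}
Let $X \subset \P^{m+s}$ be a smooth complete intersection of dimension $m$, type $(d_1, \ldots, d_s)$ and degree $d=d_1 \cdots d_s$. Suppose that
\begin{itemize}
\item[(a)] $m \ge 5$, or
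\item[(b)] $m=4$ and $d=1$, or
\item[(c)] $m=4$, $d \ge 2$, $X$ is very general and its type, once the entries equal to $1$ are deleted, is neither $(2)$ nor $(2,2)$.
\end{itemize}
If $a \ge 2$, every Ulrich bundle for $(X,\O_X(a))$ has rank at least $4$.
\end{bthm}

The only proof of these theorems that we know of is the one in \cite{lr2}. It cuts $X$ down to a fourfold, attaches to the bundle a smooth surface $Z$ by the theory of Ulrich subvarieties \cite{lr1}, and computes $\chi(\O_Z)$ in two ways, separately in ranks $2$ and $3$. The results are compared through identities of symmetric functions obtained with Mathematica.

Our proof rests on the sign of one number. For a rank $r$ bundle $\E$ on $\P^n$, with hyperplane class $H$, let $\lambda(\E)$ be the coefficient of $H^4$ in $\log(\ch(\E)/r)$. If $r \le 3$, Newton's identities show that $\lambda(\E)$ is a negative multiple of a square. If $\E$ is Ulrich for $\O_{\P^n}(a)$, Riemann--Roch gives
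$$\lambda(\E)=\frac{(n+1)(a^4-1)}{2880}>0.$$
All dimensions and all three ranks are treated at once. There are no hyperplane sections, auxiliary subvarieties or machine calculations, and the values of the individual Chern classes are never needed. The same argument proves Theorem \ref{ci}.

The closest earlier work is that of Lopez, Raychaudhury and Takahashi \cite{lrt}, on hypersurfaces with $a=1$. They compute the Chern character of an Ulrich bundle, twist it so that $c_1=0$, and use Newton's identities to find a nonzero Chern class in degree larger than the rank. They treat dimension at least $6$, and remark that similar calculations exclude rank at most $3$ in dimensions $4$ and $5$. Our obstruction is of the same kind. For complete intersections, still with $a=1$, the Chern character is computed in \cite[Lemma 4.1]{lt} and \cite[Prop.~3.4]{drv}. All three papers apply Grothendieck--Riemann--Roch to the embedding. We instead count the roots of a polynomial, which works for every $a$, and then take logarithms, which leaves nothing to expand or estimate. The use of the components of $\log \ch$ as invariants of a bundle goes back at least to Dr\'ezet \cite{dr}.

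In Appendix \ref{app}, on which the rest of the paper does not depend, we carry the method of \cite{lrt} over to every $a$ and obtain a bound that grows with the dimension.

\begin{bthm}
\label{linear}
Let $X$ be a smooth complete intersection of dimension $m \ge 4$, degree $d$ and hyperplane class $H$. Let $a \ge 1$ be such that $ad \ge 2$ and let $\E$ be a rank $r$ Ulrich bundle for $(X,\O_X(a))$. Then $r \ge m-1$ if $m$ is odd and $r \ge m-2$ if $m$ is even. If $m$ is even and $c_{m/2}(\E) \in \Q H^{m/2}$, then $r \ge m$.

In particular, for $n \ge 4$ and $a \ge 2$, every Ulrich bundle for $(\P^n,\O_{\P^n}(a))$ has rank at least $2\lfloor n/2 \rfloor$.
\end{bthm}

For hypersurfaces of degree at least $3$ and $a=1$, these bounds are in \cite[Thm.~1]{lrt} when $m \ge 43$, the last one being stated there for $X$ very general. In lower dimension the bounds of \cite{lrt} depend on the degree and can be weaker.

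\section{Preliminaries}

\subsection{Notation and conventions}

The ground field is $\mathbb C$, vector bundles have positive rank, and characteristic classes are taken in rational cohomology. We denote by $X \subset \P^N$ a smooth irreducible variety of dimension $m$, with hyperplane class $H$ and degree $d=H^m$. The coefficient of $t^k$ in a series $f$ is written $[t^k]f$.

To a class $\alpha=\sum_k \alpha_k$, with $\alpha_k \in H^{2k}(X,\Q)$, we associate
$$\overline{\alpha}=\frac{1}{d}\sum_{k=0}^m (\alpha_k \cdot H^{m-k})\, t^k \in \Q[t]/(t^{m+1}).$$
On projective space this just renames $H$ as $t$. In general, for every $P \in \Q[[t]]$ we have
\begin{equation}
\label{bar}
\overline{\alpha P(H)}=\overline{\alpha}\, P(t) \qquad \hbox{and} \qquad \int_X \alpha = d\,[t^m]\overline{\alpha}.
\end{equation}

We set $T(t)=t/(1-e^{-t})$, so that $\td(\P^m)=T(H)^{m+1}$. Since
$$T(t)=e^{t/2}\,\frac{t/2}{\sinh(t/2)}=e^{t/2}\left(1+\frac{t^2}{24}+\frac{t^4}{1920}+\cdots\right)^{-1},$$
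we have
\begin{equation}
\label{logT}
[t^4]\log T(t)=\frac{1}{2 \cdot 24^2}-\frac{1}{1920}=\frac{1}{2880}.
\end{equation}

\subsection{Riemann--Roch for Ulrich bundles}

We use the Hirzebruch--Riemann--Roch formula \cite[Cor.~15.2.1]{f} in the form $\chi(\E(\ell))=\int_X \ch(\E)\td(X)e^{\ell H}$.

\begin{lemma}
\label{rr}
Let $a \ge 1$ and let $\E$ be a rank $r$ Ulrich bundle for $(X,\O_X(a))$. Then
$$\overline{\ch(\E)\td(X)}=r\,T(at)^{m+1} \quad \hbox{in } \Q[t]/(t^{m+1}).$$
\end{lemma}
\begin{proof}
Let $g=\sum_k g_kt^k$ be the left side minus the right side. As $g_0=0$, the polynomial
$$Q(x)=[t^m]\left(g\,e^{xt}\right)=\sum_{k=1}^m g_k\frac{x^{m-k}}{(m-k)!}$$
has degree less than $m$. By \eqref{bar} and Riemann--Roch on $X$ and on $\P^m$,
$$Q(-ja)=\frac{1}{d}\chi(\E(-ja))-ra^m\chi(\O_{\P^m}(-j))=0 \quad \hbox{for } 1 \le j \le m.$$
Thus $Q$ has $m$ distinct roots, so $Q=0$ and $g=0$.
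\end{proof}

\section{Bundles of rank at most three}

\begin{defi}
For a rank $r$ vector bundle $\E$ on $X$ we set $f_{\E}=\frac{1}{r}\overline{\ch(\E)}$. This has constant term $1$, so if $m \ge 4$ we can define
$$\lambda(\E)=[t^4]\log f_{\E} \in \Q.$$
\end{defi}

The bundle in the next lemma need not be Ulrich.

\begin{lemma}
\label{sign}
Let $m \ge 4$ and let $\E$ be a vector bundle of rank $r \le 3$ on $X$ with $c_1(\E) \in \Q H$ and $c_2(\E) \in \Q H^2$. Then $\lambda(\E) \le 0$.
\end{lemma}
\begin{proof}
Write $c_1(\E)=r\mu H$ and let $x_1, \ldots, x_r$ be the Chern roots of $\E$. Let $e_k, p_k \in H^{2k}(X,\Q)$ be the elementary symmetric functions and the power sums of $x_1-\mu H, \ldots, x_r-\mu H$, so that
\begin{equation}
\label{centre}
\ch(\E)=e^{\mu H}\Big(r+\sum_{k \ge 1}\frac{p_k}{k!}\Big).
\end{equation}
We have $e_1=p_1=0$, and $p_2=c_1(\E)^2-2c_2(\E)-r\mu^2H^2$ equals $2rbH^2$ for some $b \in \Q$. Also $e_4=0$, because $r \le 3$. Newton's identities
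$$p_2=e_1p_1-2e_2, \qquad p_4=e_1p_3-e_2p_2+e_3p_1-4e_4$$
then give $p_4=\frac{1}{2}p_2^2=2r^2b^2H^4$. By \eqref{bar} and \eqref{centre}, for some $b' \in \Q$,
$$f_{\E}=e^{\mu t}\left(1+bt^2+b't^3+\frac{rb^2}{12}t^4+\cdots\right).$$
Therefore
\begin{equation}
\label{square}
\lambda(\E)=\frac{rb^2}{12}-\frac{b^2}{2}=-\frac{6-r}{12}\,b^2,
\end{equation}
which is at most $0$.
\end{proof}

\section{Veronese embeddings of complete intersections}

We now compute $\lambda$ for an Ulrich bundle.

\begin{lemma}
\label{value}
Let $X \subset \P^{m+s}$ be a smooth complete intersection of dimension $m$ and type $(d_1, \ldots, d_s)$, let $a \ge 1$ and let $\E$ be an Ulrich bundle for $(X,\O_X(a))$. Then
\begin{equation}
\label{f}
f_{\E}=\left(\frac{T(at)}{T(t)}\right)^{m+1}\prod_{i=1}^s\frac{T(d_it)}{T(t)}.
\end{equation}
In particular, if $m \ge 4$,
\begin{equation}
\label{lambda}
2880\,\lambda(\E)=(m+1)(a^4-1)+\sum_{i=1}^s(d_i^4-1).
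\end{equation}
\end{lemma}
\begin{proof}
The Euler and normal bundle sequences give $\td(X)=T(H)^{m+s+1}\prod_i T(d_iH)^{-1}$, so \eqref{f} follows from Lemma \ref{rr} and \eqref{bar}. Taking logarithms and using \eqref{logT} we get \eqref{lambda}.
\end{proof}

The hypotheses of Theorem \ref{ci} enter, as they do in \cite{lr2}, through two classical facts about a smooth complete intersection $X$ of dimension $m$.
\begin{itemize}
\item[(L)] (Lefschetz, see \cite[\S 3.1]{la}.) If $2k<m$, then $H^{2k}(X,\Q)=\Q H^k$.
\item[(NL)] (Noether--Lefschetz, see \cite{de} or \cite[Thm.~1.1]{sp}.) If $X$ is as in Theorem \ref{ci}(c), every algebraic class in $H^4(X,\Q)$ lies in $\Q H^2$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{ci}]
Let $\E$ be a rank $r$ Ulrich bundle for $(X,\O_X(a))$. We have $c_1(\E) \in \Q H$ by (L). Moreover $c_2(\E) \in \Q H^2$: this holds by (L) in case (a), because $X=\P^4$ in case (b), and by (NL) in case (c). As $a \ge 2$, \eqref{lambda} gives $\lambda(\E)>0$. Hence $r \ge 4$ by Lemma \ref{sign}.
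\end{proof}

\begin{remark}
The argument also explains the polynomials found in \cite{lr2}. For $j \ge 1$ set
\begin{equation}
\label{A}
A_j=(m+1)(a^{2j}-1)+\sum_{i=1}^s(d_i^{2j}-1).
\end{equation}
By \eqref{f} we have $b=[t^2]\log f_{\E}=-A_1/24$, so \eqref{square} and \eqref{lambda} combine to
$$5(6-r)A_1^2+12A_2=0.$$
For $m=4$, the polynomials $v_{s,a,8}$ and $v_{s,a,9}$ of \cite[App.~A]{lr2}, which rule out ranks $2$ and $3$ there, are equal to $5A_1^2+3A_2$ and $5A_1^2+4A_2$.
\end{remark}

\section{Proof of Theorem \ref{Veronese}}

Theorem \ref{Veronese} is the case $d=1$ of Theorem \ref{ci}. We write it out, since it needs only Lemmas \ref{rr} and \ref{sign}, and neither (L) nor (NL).

\begin{proof}[Proof of Theorem \ref{Veronese}]
Let $\E$ be a rank $r$ Ulrich bundle for $(\P^n,\O_{\P^n}(a))$. As $\td(\P^n)=T(H)^{n+1}$, Lemma \ref{rr} gives $f_{\E}=(T(at)/T(t))^{n+1}$. Hence, by \eqref{logT},
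$$\lambda(\E)=\frac{(n+1)(a^4-1)}{2880}>0.$$
The cohomology ring of $\P^n$ is generated by $H$, so Lemma \ref{sign} shows that $r \ge 4$.
\end{proof}

\appendix
\section{Higher rank}
\label{app}

Here we prove Theorem \ref{linear}. The plan, including the use of Euler's product for $\sinh$, is that of \cite{lrt}. Their estimates are replaced by the following lemma, in which the relevant coefficient is shown to be an alternating sum of decreasing terms.

\begin{lemma}
\label{alt}
Let $G=\sum_{j \ge 1}G_ju^j \in \R[[u]]$, with all $G_j>0$. Write $e^G=\sum_{j \ge 0}\gamma_j\frac{u^j}{j!}$ and set
$$w_j=\frac{(2j)!}{j \cdot j!}, \qquad S=\sum_{j \ge 1}w_j\gamma_ju^j.$$
If $k \ge 1$ is an integer and $0<\theta<k$, then $[u^k]e^{-\theta S}<0$.
\end{lemma}
\begin{proof}
All the $\gamma_j$ are positive. By induction, the $i$-th derivative of $e^G$ is $P_ie^G$, where $P_i$ has nonnegative coefficients, and $P_i(0)=\gamma_i$. Comparing the coefficients of $u^j$ we get
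\begin{equation}
\label{super}
\gamma_i\gamma_j \le \gamma_{i+j}.
\end{equation}

Next, fix $\ell \ge 2$ and set $q_i=\frac{\ell\, w_iw_{\ell-i}}{2w_\ell}$ for $1 \le i \le \ell-1$. We claim that
\begin{equation}
\label{q}
q_1+\cdots+q_{\ell-1}<1.
\end{equation}
The ratio $w_{j+1}/w_j=2j(2j+1)/(j+1)$ increases with $j$, so $q_i=q_{\ell-i}$ is decreasing in the range $1 \le i \le \ell/2$. Moreover
$$q_1=\frac{\ell^2}{2(\ell-1)(2\ell-1)} \qquad \hbox{and, for } \ell \ge 4, \qquad \frac{q_2}{q_1}=\frac{3(\ell-1)}{2(\ell-2)(2\ell-3)} \le \frac{2}{\ell},$$
the last inequality being equivalent to $5\ell^2-25\ell+24 \ge 0$. If $\ell=2$ the sum in \eqref{q} is $\frac23$. If $\ell \ge 3$ it is at most
$$\left(2+\frac{2(\ell-3)}{\ell}\right)q_1=\frac{2\ell^2-3\ell}{2\ell^2-3\ell+1}<1.$$
This proves \eqref{q}. From \eqref{super} and \eqref{q} we obtain
\begin{equation}
\label{SS}
[u^\ell](uSS')=\frac{\ell}{2}[u^\ell]S^2=w_\ell\sum_{i=1}^{\ell-1}q_i\gamma_i\gamma_{\ell-i} \le w_\ell\gamma_\ell=[u^\ell]S.
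\end{equation}
Since $uSS'$ has no terms of degree less than $2$, each of its coefficients is at most the corresponding one of $S$.

Finally, set $z_j=\frac{\theta^j}{j!}[u^k]S^j$, which is positive for $1 \le j \le k$. For $1 \le j<k$, \eqref{SS} gives
$$\frac{k}{j+1}[u^k]S^{j+1}=[u^k]\left(S^{j-1} \cdot uSS'\right) \le [u^k]S^j,$$
so $z_{j+1} \le \frac{\theta}{k}z_j<z_j$. Therefore $[u^k]e^{-\theta S}=-z_1+z_2-\cdots+(-1)^kz_k<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
We first show, for any $m \ge 2$, that if all the Chern classes of $\E$ lie in $\Q[H]$, then $r \ge 2k$, where $k=\lfloor m/2 \rfloor$.

Euler's product $\frac{\sinh(t/2)}{t/2}=\prod_{\ell \ge 1}\big(1+\frac{t^2}{4\pi^2\ell^2}\big)$ gives
$$\log T(t)=\frac{t}{2}+\sum_{j \ge 1}\beta_j(-t^2)^j, \qquad \beta_j=\frac{\zeta(2j)}{j(2\pi)^{2j}}>0.$$
The numbers $A_j$ in \eqref{A} are positive because $ad \ge 2$, so Lemma \ref{alt} applies to $G=\sum_{j \ge 1}\beta_jA_ju^j$. Define $\mu$, $e_i$ and $p_i$ as in the proof of Lemma \ref{sign}. By \eqref{f},
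$$\ch(\E)=rf_{\E}(H)=re^{\mu H}e^{G(-H^2)}.$$
Comparing with \eqref{centre}, we find $p_{2j-1}=0$ and $p_{2j}=rj\,w_j\gamma_j(-H^2)^j$ for $j \ge 1$. Newton's identities, in exponential form, now give
$$\sum_{i \ge 0}e_i=\exp\Big(\sum_{i \ge 1}(-1)^{i-1}\frac{p_i}{i}\Big)=\exp\Big(-\frac{r}{2}S(-H^2)\Big).$$
If $r<2k$, then $e_{2k}=0$. As $H^{2k} \ne 0$, this contradicts Lemma \ref{alt} with $\theta=r/2$. Hence $r \ge 2k$.

By (L) and Poincar\'e duality, $H^{2j}(X,\Q)=\Q H^j$ whenever $2j \ne m$. Thus $r \ge m-1$ if $m$ is odd, and $r \ge m$ if $m$ is even and $c_{m/2}(\E) \in \Q H^{m/2}$.

It remains to see that $r \ge m-2$ whenever $m$ is even. Let $Y$ be the intersection of $X$ with a general hypersurface of degree $a$. It is a smooth complete intersection of odd dimension $m-1$, and the sequences
$$0 \to \E(-(j+1)a) \to \E(-ja) \to \E(-ja)_{|Y} \to 0, \qquad 1 \le j \le m-1,$$
show that $\E_{|Y}$ is Ulrich for $(Y,\O_Y(a))$. The odd case gives $r \ge m-2$.
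\end{proof}

\end{document}
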